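\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CT}{Converse Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Model Surfaces Control the Number of One-Handles\\ of Complete Manifolds with\\ Radial Curvature Bounded Below\footnote{Mathematics Subject Classification: 53C20, 53C21, 57Q15.}
\footnote{Keywords: radial curvature, total curvature, cut locus, handle decomposition, Heegaard genus.}}
\author{Claude}
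\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold whose radial curvature at one point is bounded from below by that of a non-compact model surface of revolution with finite total curvature. We prove that $M$ is the interior of a compact manifold which has a handle decomposition with one $0$-handle and at most $N$ one-handles. The constant $N$ is explicit and depends only on $n$ and the model, and nothing is assumed about the cut loci of the model. In dimension three this bounds the Heegaard genus and the total number of handles. We also determine exactly which model surfaces give such a bound for all complete manifolds. The main tool is a Toponogov type comparison theorem for locally separating subsets of the cut locus.
\end{abstract}

\section{Introduction}\label{sec:int}

A lower curvature bound can restrict topology in two ways: it can make the topology of each manifold finite, and it can bound that topology uniformly. For surfaces, both kinds of result go back to Cohn-Vossen \cite{CV} in 1935 and Huber \cite{Hu} in 1957.

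In 1978, Gromov \cite{G1} bounded the number of generators of the fundamental group under a lower sectional curvature bound. For non-negative curvature, Toponogov's theorem in the universal cover shows that the loops of a short basis make angles of at least $\pi/3$ with each other. In 1981 he bounded the Betti numbers \cite{G2}, using the critical point theory of Grove and Shiohama \cite{GS}. Abresch \cite{A} extended this theory to asymptotically non-negative curvature, and Machigashira \cite{Ma} studied open manifolds whose curvature is assumed non-negative only along minimal geodesics from one point.

\bigskip

We recall the setting of radial curvature geometry. A \emph{non-compact model surface of revolution} $(\wt M,\tilde p)$ is the plane with a metric $dt^2+f(t)^2d\theta^2$, where
\[
f''+Gf=0,\qquad f(0)=0,\qquad f'(0)=1,\qquad f>0\ \text{ on }(0,\infty).
\]
We only require $G$ to be continuous. Throughout, $M$ is a connected complete Riemannian manifold without boundary, compact or not, of dimension $n\ge2$. Its \emph{radial curvature at $p$ is bounded from below by that of $\wt M$} if, for each unit speed minimal geodesic $\gamma$ from $p$, every plane containing $\gamma'(t)$ has sectional curvature at least $G(t)$. We say that $M$ has \emph{finite topological type} if it is homeomorphic to the interior of a compact manifold with (possibly empty) boundary.

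Our starting point is the following result of Kondo and Tanaka.

\begin{theorem}[{\cite[Main Theorem]{KT}}]\label{thm:KT}
Let $M$ be open, with radial curvature at $p$ bounded from below by that of $\wt M$. Suppose that $\wt M$ has finite total curvature and that some sector $\{0<\theta<\delta_0\}$ contains no pair of cut points. Then $M$ has finite topological type.
\end{theorem}

They later removed the assumption on the sector when the total curvature is less than $2\pi$ \cite[Theorem 1.3]{TK}. Kondo and Shinoda \cite{KS} bounded the number of ends when, in addition, $M$ has Euclidean volume growth. Comparison theorems for triangles over general models, under conditions on how geodesics meet the cut loci of the model, were proved by Innami, Shiohama and Uneme \cite{ISU} and by Hebda and Ikeda \cite{HI}.

Theorem \ref{thm:KT} gives no information on how complicated the compact manifold can be. Gromov's arguments do not apply directly, since they use triangles away from the base point, or geodesics which are minimal only in a covering space. Our purpose is to give a quantitative form of Theorem \ref{thm:KT} at the level of handle decompositions, and to find the exact class of models for which it holds.

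\bigskip

For $0<s\le b$, put
\begin{equation}\label{eq:tau}
\tau(s,b):=\int_s^b\frac{f(s)\,du}{f(u)\sqrt{f(u)^2-f(s)^2}}
\end{equation}
if $f\ge f(s)$ on $[s,b]$, and $\tau(s,b):=\infty$ otherwise. This is the angle swept out at $\tilde p$ by a geodesic which starts tangent to the parallel $t=s$ and runs outward to the parallel $t=b$. Define
\begin{equation}\label{eq:inv}
\begin{gathered}
\vartheta:=\inf\Big\{\tau(s,b)\ \Big|\ 0<s<b,\ f(b)\ge\tfrac2{\sqrt3}f(s)\Big\},\\
a:=\sup f'\in[1,\infty],\qquad \Lambda:=\max\Big\{\vartheta,\frac{\pi}{3a}\Big\}.
\end{gathered}
\end{equation}
By the Clairaut relation, $\vartheta>0$ means that such a geodesic has to sweep out a definite angle before its angle with the meridians drops from $\pi/2$ to $\pi/3$. We always have $\vartheta\ge\pi/(6a)$. If the total curvature is finite, then
\begin{equation}\label{eq:tc}
a\le1+\frac1{2\pi}\int_{\wt M}\max\{-G,0\}\,d\wt M<\infty .
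\end{equation}
Let $A(n,\alpha)$ be the largest number of unit vectors in $\R^n$ whose mutual angles are at least $\alpha$. Handle decompositions are taken in the piecewise linear (PL) structure underlying the smooth one.

\begin{MT}[Theorem \ref{thm:main} in Section \ref{sec:main}]
Let the radial curvature of $M$ at $p$ be bounded from below by that of $\wt M$. Assume that $\vartheta>0$, which holds whenever $\wt M$ has finite total curvature. Then $M$ is PL homeomorphic to the interior of a compact manifold which has a handle decomposition with
\begin{center}
one $0$-handle and at most $A(n,\Lambda)$ one-handles.
\end{center}
Moreover, $M$ has at most $A(n,\Lambda)$ ends. If $a<\infty$, then
\[
A(n,\Lambda)\le 2n(1+2a)^{n-1}.
\]
\end{MT}

This contains Theorem \ref{thm:KT} and \cite[Theorem 1.3]{TK}. It also bounds the number of generators of $\pi_1(M)$. In dimensions three and four, however, the number of one-handles is not determined by the fundamental group. The Heegaard genus can exceed the rank by an arbitrary amount \cite{Li}, and some compact contractible $4$-manifolds need one-handles (Casson, see \cite[Problem 4.18]{Ki}).

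For $n=3$, Main Theorem bounds the Heegaard genus and the number of handles of \emph{every} index (Corollary \ref{cor:three}). For instance, a complete $3$-manifold with non-negative radial curvature at one point has Heegaard genus at most $12$. For $n\ge4$ we make no assertion about the number of handles of index at least two. The order $a^{n-1}$ is optimal in every dimension (Example \ref{ex:order}).

The hypothesis $\vartheta>0$ cannot be weakened.

\begin{CT}[Theorem \ref{thm:conv} in Section \ref{sec:app}]
If $\vartheta=0$, then every closed orientable surface of genus at least two has a smooth metric whose radial curvature at some point is bounded from below by that of $\wt M$. Hence a model bounds the number of one-handles of complete manifolds, in every dimension, if and only if $\vartheta>0$.
\end{CT}

The idea of the proof of Main Theorem is as follows. The complement of the cut locus is a ball. A point of the cut locus at which it does not locally separate $M$ can be added to this complement without using a one-handle. When no such point is left, we call the remaining set a \emph{wall}, and we spend one one-handle to open it at a point closest to $p$. Then we repeat. A comparison theorem for walls shows that the directions from $p$ to the opened points are $\Lambda$-separated. These points play the part of Gromov's short basis, and for $G=0$ we obtain his angle $\pi/3$.

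\bigskip

In Section \ref{sec:main} we prove Main Theorem, using three results from Section \ref{sec:TCT}. Section \ref{sec:model} contains the computations on the model surface. In Section \ref{sec:TCT} we prove the Wall Lemma and the comparison theorem. Section \ref{sec:app} contains the applications, the example and Converse Theorem.

All geodesics have unit speed. We write $r:=d(p,\,\cdot\,)$ and $B_t:=\{r<t\}$. For $0<L\le\infty$, the numbers $\vartheta_L$, $a_L$, $\Lambda_L$ are defined as in \eqref{eq:inv}, using only the restriction of $f$ to $[0,L]$. Thus $\Lambda_L\ge\Lambda$.

\section{Proof of Main Theorem}\label{sec:main}

A point $q\ne p$ is \emph{critical} \cite{GS} if every non-zero vector at $q$ makes an angle of at most $\pi/2$ with some minimal geodesic from $q$ to $p$. On a closed set without critical points there is a smooth vector field which makes an obtuse angle with all minimal geodesics to $p$. If the critical points form a bounded set, the flow of such a field shows that $M$ has finite topological type. This is the isotopy lemma \cite{GS,G2}.

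\begin{definition}\label{def:wall}
Let $L<\infty$. A closed set $K\subset M$ which meets $B_L$ is a \emph{wall in $B_L$} if every $y\in K\cap B_L$ has the following properties.
\begin{enumerate}[(W1)]
\item $y$ is a cut point of $p$.
\item $y$ has an open neighborhood $V_y$ such that $V_y\setminus K$ has at least two components, and each of them has $y$ in its closure.
\end{enumerate}
These components are the \emph{sides} of $K$ at $y$. A \emph{lowest point} of $K$ is a minimum point of $r|_K$.
\end{definition}

We use the following three results. In (B) and (C), the curvature bound is needed only inside $B_L$.
\begin{enumerate}[(A)]
\item (Corollary \ref{cor:point}) For each $t_1>0$ there is $R_0>t_1$ with this property. Let $\gamma:[0,t_1]\to M$ and $\eta:[0,R]\to M$, where $R\ge R_0$, be minimal geodesics from $p$ making an angle less than $\Lambda$. Then $\gamma(t_1)$ is not critical, and $d(\gamma(t_1),\eta(R))\le R$.
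\item (Lemma \ref{lem:wall}) A lowest point of a wall is critical, and the wall has exactly two sides there.
\item (Theorem \ref{thm:TCT}) Let $q$ be a lowest point of a wall $K$ in $B_L$, with $3r(q)<L$. Let $q'\notin K$ be a critical point with $r(q')\le r(q)$. Then any minimal geodesics from $p$ to $q$ and to $q'$ make an angle of at least $\Lambda_L$.
\end{enumerate}

We also need a lemma from PL topology; see \cite[Chapters 3 and 6]{RS} for regular neighborhoods and handles. Let $\cT$ be a combinatorial triangulation of $M$, and let $K$ be a subcomplex containing all but finitely many simplices. Let $K^*$ be the full subcomplex of the barycentric subdivision spanned by the barycenters of the simplices not in $K$. Let $X(K)$ be a regular neighborhood of $K^*$. It is a compact PL manifold, and $M\setminus K$ is obtained from it by adding an open collar. The \emph{open star} of a simplex $\Delta$ is the union of the open simplices having $\Delta$ as a face.

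\begin{lemma}\label{lem:PL}
Let $V$ be the open star of a simplex $\Delta$ of $K$, and suppose that $V\setminus K$ has $c\ge1$ components. Then $X(K\setminus V)$ is obtained from $X(K)$, up to PL homeomorphism, by attaching $c-1$ one-handles and some handles of index at least two.
\end{lemma}

\begin{proof}
We pass from $K^*$ to $(K\setminus V)^*$ by adding one vertex $v$ at a time. Each time we add the cone from $v$ over the part $Z$ of its link which is already present.

Begin with the barycenter $\hat\Delta$. Then $Z$ is spanned by the barycenters of the simplices which contain $\Delta$ and are not in $K$, so it has $c$ components. Next add, in any order, the barycenters of the simplices $\Delta'\supsetneq\Delta$ of $K$. Every vertex already present and adjacent to $\hat\Delta'$ is the barycenter of a simplex containing $\Delta$. Hence $Z$ is now a cone with apex $\hat\Delta$, and is connected.

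It remains to consider the addition of a cone $v*Z$, where $Z$ has $c'\ge1$ components. Choose a rooted spanning tree in each component. Add $v$ together with the edge to the first root. This is an elementary expansion, so it does not change the regular neighborhood. The edges to the other roots give $c'-1$ one-handles. Now go outward along the trees. For each vertex $w$ with parent $w'$, add the edge $vw$ and the triangle $vw'w$, which is again an elementary expansion. The remaining simplices have dimension at least two. Add them in order of dimension. Each attaches a handle whose index is its dimension.
\end{proof}

Finally, we use the following facts on real analytic manifolds.
\begin{enumerate}[(S1)]
\item A smooth manifold has a compatible real analytic structure, and real analytic metrics are dense in the strong $C^2$ topology (Whitney, Grauert \cite{Gr}).
\item Bounded subanalytic sets are stable under products, projections, closures and Boolean operations \cite{BM}. Given finitely many closed subanalytic subsets of a real analytic manifold, there is a locally finite subanalytic triangulation in which they are subcomplexes \cite{Ha}.
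\item Polyhedra which are locally subanalytically homeomorphic are PL homeomorphic \cite{SY}.
\end{enumerate}
A real analytic manifold has smooth triangulations which are analytic on each simplex. So by (S3), a triangulation as in (S2) is combinatorial and gives every open subset its usual PL structure.

\begin{theorem}\label{thm:main}
Let the radial curvature of $M$ at $p$ be bounded from below by that of $\wt M$, and let $\vartheta>0$. Then $M$ has at most $A(n,\Lambda)$ ends, and is PL homeomorphic to the interior of a compact manifold having a handle decomposition with one $0$-handle and at most $A(n,\Lambda)$ one-handles. If $a<\infty$, then $A(n,\Lambda)\le2n(1+2a)^{n-1}$.
\end{theorem}

\begin{proof}
\emph{Step 1. Critical points and ends.}
Suppose that the critical points are unbounded. Choose a sequence of them whose distances from $p$ increase sufficiently fast. By (A), minimal geodesics to them have mutual angles at least $\Lambda>0$, which is impossible. Hence there is $L<\infty$ such that all critical points lie in $B_{L/5}$. If $M$ is compact, then $M=B_{L/5}$, because a farthest point from $p$ is critical.

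If $\gamma$ and $\eta$ are rays from $p$ in different ends, there is a constant $C$ with $d(\gamma(t),\eta(R))\ge t+R-C$ for all large $t$ and $R$. By (A) with large $t_1>C$, their angle is at least $\Lambda$. This bounds the number of ends.

\medskip
\emph{Step 2. Passing to an analytic metric.}
Let $g$ be the metric of $M$. By (S1), there are real analytic metrics $g_k\ge g/2$ converging to $g$ in $C^2$ on compact sets. They are complete, and limits of $g_k$-minimal geodesics are $g$-minimal. Write $r_k$ and $B^k_t$ for their distance functions from $p$ and their balls. By compactness, there are $\ve_k\downarrow0$ such that the radial curvature of $g_k$ inside $B_L^k$ is at least $G-\ve_k$. Let $f_k$ be the warping function of the model with curvature $G-\ve_k$, and let $\Lambda^k$ be its invariant $\Lambda_L$. Since $f_k\to f$ in $C^1[0,L]$, Lemma \ref{lem:semi} gives $\liminf\Lambda^k\ge\Lambda$. By compactness of the unit sphere, $A(n,\alpha)=A(n,\Lambda)$ for all $\alpha<\Lambda$ close to $\Lambda$. Thus, for large $k$,
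\begin{equation}\label{eq:stable}
A(n,\Lambda^k)\le A(n,\Lambda).
\end{equation}

Take a vector field on $\{r\ge L/5\}$ as in the isotopy lemma. For large $k$ it also makes an obtuse angle with all $g_k$-minimal geodesics to $p$ on the compact set $\{L/5\le r\le2L\}$. Hence the critical points of $r_k$ in $B_L^k$ lie in $B^k_{L/4}$. Moreover, $B_L^k$ is obtained from $M$ by cutting off each flow line at a point depending continuously on the line. So $B^k_L$ is diffeomorphic to $M$. Fix such a $k$. In Steps 3--5 all metric notions refer to $g_k$, and we drop $k$ from $r_k$ and $B_t^k$.

\medskip
\emph{Step 3. The $0$-handle.}
For a unit vector $v$ at $p$, let $\ell(v)$ be the minimum of $L$ and the distance to the cut point in the direction $v$. This function is positive and continuous. Put
\[
O:=\{\exp_p(tv)\mid 0\le t<\ell(v)\},
\]
which is $B_L$ with the cut locus removed. As in Buchner \cite{Bu}, the formulas
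\[
r(x)=\min\{|w|\mid \exp_pw=x\},\qquad \ell(v)=\max\{t\le L\mid r(\exp_p tv)=t\}
\]
and (S2) show that $\ell$, $B_L$ and $O$ are subanalytic. Choose a subanalytic triangulation in which $K_0:=M\setminus O$ and $M\setminus B_L$ are subcomplexes.

We claim that $X(K_0)$ is a PL ball. The map $\exp_p(tv)\mapsto tv/\ell(v)$ is a homeomorphism from $O$ to the open unit ball, with bounded subanalytic graph. On the other hand, the join lines of the barycentric subdivision identify $O$ with $X(K_0)\cup(\partial X(K_0)\times[0,1))$, semialgebraically in the coordinates of the triangulation. Passing to one-point compactifications, we get a subanalytic homeomorphism between $\Sph^n$ and the polyhedron $X(K_0)\cup\operatorname{cone}(\partial X(K_0))$. By (S3), this polyhedron is a PL sphere. The cone is the star of a vertex, hence a PL ball. By Newman's theorem \cite[Chapter 3]{RS}, so is its closed complement $X(K_0)$.

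\medskip
\emph{Step 4. Removing the cut locus.}
We construct a decreasing sequence of subcomplexes $K$, starting from $K_0$ and all containing $M\setminus B_L$. Suppose that $K$ still meets $B_L$. Let $\Delta$ be a simplex of $K$ whose interior lies in $B_L$, and let $V$ be its open star. Then $V\subset B_L$, and $V\setminus K\ne\emptyset$ because the cut locus has empty interior. Each component of $V\setminus K$ has $\Delta$ in its closure. There are two cases.
\begin{enumerate}[(i)]
\item For some such $\Delta$, the set $V\setminus K$ is connected. Replace $K$ by $K\setminus V$. By Lemma \ref{lem:PL}, no one-handle is used.
\item There is no such $\Delta$. Then $K$ is a wall in $B_L$, with the open stars as the neighborhoods $V_y$. Choose a lowest point $q$, let $\Delta$ be the simplex containing $q$ in its interior, and replace $K$ by $K\setminus V$. By (B) and Lemma \ref{lem:PL}, exactly one one-handle is used.
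\end{enumerate}
After finitely many steps we reach $K=M\setminus B_L$. The interior of $X(M\setminus B_L)$ is PL homeomorphic to $B_L$, and hence to $M$. By Step 3, this compact manifold has a handle decomposition with one $0$-handle and with one one-handle for each step of type (ii).

\medskip
\emph{Step 5. Counting.}
Let $K_1\supset\dots\supset K_h$ be the walls at the steps of type (ii), and let $q_1,\dots,q_h$ be the chosen lowest points. By (B), each $q_j$ is critical, so $r(q_j)<L/4$. For $i<j$ we have $q_i\notin K_j$ and $r(q_i)\le r(q_j)$. By (C), minimal geodesics from $p$ to $q_1,\dots,q_h$ have mutual angles at least $\Lambda^k$. By \eqref{eq:stable}, $h\le A(n,\Lambda)$.

Finally, let $a<\infty$ and $\sigma:=\sin(\pi/6a)\ge1/(2a)$. The open Euclidean balls of radius $\sigma$ about $\Lambda$-separated unit vectors are disjoint and lie between the spheres of radii $1\pm\sigma$. Hence
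\[
A(n,\Lambda)\le\frac{(1+\sigma)^n-(1-\sigma)^n}{\sigma^{n}}\le2n\Big(1+\frac1\sigma\Big)^{n-1}\le2n(1+2a)^{n-1}.\qedhere
\]
\end{proof}

\section{Angles and Comparison Functions on Model Surfaces}\label{sec:model}

This section concerns only the function $f$. Wherever $f(u)\ge\mu\ge 0$, we put
\[
c_\mu(u):=\sqrt{1-\mu^2/f(u)^2}.
\]
This is the radial speed of an outgoing geodesic of $\wt M$ with Clairaut constant $\mu$.

Suppose that $f'\le a$ on $[s,b]$, with $a>0$ finite, and that $f(b)\ge f(s)$. For any continuous function $h$ with values in $[0,\infty]$,
\begin{equation}\label{eq:subst}
\int_s^bh(f(u))\,du\ge\frac1a\int_{f(s)}^{f(b)}h(w)\,dw.
\end{equation}
For bounded $h$ this follows from $h(f)\ge h(f)f'/a$, and in general by monotone convergence. In particular,
\begin{equation}\label{eq:arccos}
\tau(s,b)\ge\frac1a\arccos\frac{f(s)}{f(b)},
\end{equation}
so $\vartheta_L\ge\pi/(6a_L)$. Letting $s\to0$ with $f(b)=\frac2{\sqrt3}f(s)$, and using $f'(0)=1$, we also get $\vartheta_L\le\pi/6$. Thus $\Lambda_L\le\pi/3$. Inequality \eqref{eq:tc} follows from $f'(t)=1-\int_0^tGf$.

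\begin{lemma}\label{lem:far}
For each $t_1>0$ there is $R_0>t_1$ such that $\tau(s,R)\ge\Lambda$ for all $s\le t_1$ and $R\ge R_0$.
\end{lemma}

\begin{proof}
We may assume that $f\ge f(s)$ on $[s,R]$. If $f(b)\ge2f(s)$ for some $b\in[s,R]$, then $\tau(s,R)\ge\tau(s,b)\ge\Lambda$ by \eqref{eq:inv} and \eqref{eq:arccos}. Otherwise the integrand in \eqref{eq:tau} is at least $1/(4f(s))$. Then $\tau(s,R)\ge(R-t_1)/(4\max_{[0,t_1]}f)$, which is large for large $R$.
\end{proof}

\begin{lemma}\label{lem:semi}
Let $L<\infty$, and let warping functions $f_k$ converge to $f$ in $C^1[0,L]$. Then $\liminf\Lambda_L(f_k)\ge\Lambda_L(f)$.
\end{lemma}

\begin{proof}
Clearly $a_L(f_k)\to a_L(f)$. Choose pairs $(s_k,b_k)$ which realize $\vartheta_L(f_k)$ up to an error $1/k$ and satisfy $f_k(b_k)=\frac2{\sqrt3}f_k(s_k)$. We may assume that they converge to $(s,b)$. If $s>0$, then $f(b)=\frac2{\sqrt3}f(s)$ and $f\ge f(s)$ on $[s,b]$. Fatou's lemma then gives $\liminf\vartheta_L(f_k)\ge\tau(s,b)\ge\vartheta_L(f)$. If $s=0$, then $b=0$, and \eqref{eq:arccos} on $[s_k,b_k]$ gives $\liminf\vartheta_L(f_k)\ge\pi/6\ge\vartheta_L(f)$.
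\end{proof}

Now fix $R>0$ and put $m(t):=\min_{[t,R]}f$. A \emph{weight} is a bounded non-decreasing function $T:(0,f(R)]\to[0,\infty)$ with $T(\mu)=O(\mu^2)$ as $\mu\to0$. In Section \ref{sec:TCT}, $T(\mu)$ will be a lower bound for the extra length which a geodesic with Clairaut constant $\mu$ needs after reaching the level $R$. Put
\[
\Phi(\nu):=\nu\int_0^\nu\frac{T(\mu)}{\mu^2}\,d\mu .
\]
Then $\Phi(\nu)=O(\nu^2)$, and its one-sided derivatives satisfy
\begin{equation}\label{eq:Phi}
\nu\Phi'_\pm(\nu)-\Phi(\nu)=T(\nu\pm0).
\end{equation}
For $0<t_1\le R$, let $\Theta(T,t_1)$ be the minimum of $\pi/2$ and
\[
\inf\big\{\tau(s,R)+\Phi'_-(f(s))\ \big|\ 0<s\le t_1,\ f(s)=m(s)\big\}.
\]

\begin{lemma}\label{lem:E}
Let $0<\alpha<\Theta(T,t_1)$. There are a continuous function $E$ and a function $\nu$ on $(0,t_1]$, with $0<\nu(t)<f(t)$, which have the following properties.
\begin{enumerate}[{\rm(1)}]
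\item $\liminf_{t\downarrow0}E(t)/t\ge1-\cos\alpha$.
\item $E(t)-t$ is non-increasing and non-positive.
\item At each $t<t_1$, the lower right Dini derivative of $E$ is at least $1-c_{\nu(t)}(t)$.
\item If $\nu(t)<\mu\le m(t)$, then $E(t)\le\int_t^R(1/c_\mu-1)\,du+T(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\nu\le m(t)$, put
\[
H(t,\nu):=\int_t^R(1-c_\nu)\,du+\Phi(\nu),\qquad E(t):=\max_{0\le\nu\le m(t)}\big(\nu\alpha-H(t,\nu)\big).
\]
Then $E$ is continuous. Let $\nu(t)$ be a maximum point. It is positive, since $H(t,\nu)=O(\nu^2)$ for fixed $t$. The one-sided derivatives of $H$ in $\nu$ are
\[
\partial^\pm_\nu H=\int_t^R\frac{\nu}{f^2c_\nu}\,du+\Phi'_\pm(\nu).
\]
If $\nu(t)=f(t)$, then $f(t)=m(t)$, and maximality gives $\alpha\ge\partial_\nu^-H=\tau(t,R)+\Phi'_-(f(t))$. This contradicts the choice of $\alpha$. Hence $\nu(t)<f(t)$.

It follows that $\nu(t)\le m(t')$ for all $t'\in(0,t_1]$ near $t$, on either side. Therefore
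\[
E(t')\ge E(t)+\int_t^{t'}(1-c_{\nu(t)})\,du .
\]
For $t'>t$ this gives (3). For $t'<t$ it gives $E(t)-E(t')\le t-t'$. By continuity, $E(t)-t$ is non-increasing. Since $E(t)\le\alpha f(t)\to0$ as $t\to0$, we obtain (2).

If $\nu(t)<m(t)$, maximality gives $\alpha\le\partial_\nu^+H$ at $\nu=\nu(t)$. By \eqref{eq:Phi},
\[
E(t)\le\nu\,\partial^+_\nu H-H=\int_t^R(1/c_\nu-1)\,du+T(\nu+0).
\]
This implies (4), since $1/c_\mu$ and $T(\mu)$ are non-decreasing in $\mu$.

For (1), test the maximum with $\nu=t\sin\alpha$, which is allowed for small $t$. Substitute $u=tx$ in $H$. Since $f(u)/u$ is bounded away from $0$ on $(0,R]$ and tends to $1$ at $0$, dominated convergence gives
\[
\lim_{t\downarrow0}\frac{H(t,t\sin\alpha)}t=\int_1^\infty\Big(1-\sqrt{1-x^{-2}\sin^2\alpha}\Big)dx=\alpha\sin\alpha+\cos\alpha-1 .
\]
This proves (1).
\end{proof}

The inequality \eqref{eq:refl} in the next lemma will hold whenever a geodesic is reflected at a wall.

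\begin{lemma}\label{lem:weight}
Let $R<L<\infty$. There is a weight $T$ with $\Theta(T,R)\ge\Lambda_L$ such that
\begin{equation}\label{eq:cost}
T(\mu)\le\int_R^Y(1+1/c_\mu)\,du
\end{equation}
for all $Y\in[R,L)$ and $\mu>0$ satisfying
\begin{equation}\label{eq:refl}
m_Y:=\min_{[R,Y]}f\ge\mu\qquad\text{and}\qquad\frac{2m_Y^2}{f(Y)^2}-1\le c_\mu(Y).
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=f(Y)$ and $F:=f(R)$. The second condition in \eqref{eq:refl} says that $2m_Y^2\le z(z+\sqrt{z^2-\mu^2})$. The right side increases with $z$, and equality holds for $z=2m_Y^2/\sqrt{4m_Y^2-\mu^2}$. Together with $m_Y\ge\mu$, this gives
\begin{equation}\label{eq:z}
z+\sqrt{z^2-\mu^2}\ge\sqrt{4m_Y^2-\mu^2}\qquad\text{and}\qquad z\ge\tfrac2{\sqrt3}\,\mu .
\end{equation}
We construct one weight with $\Theta\ge\pi/(3a_L)$ and another with $\Theta\ge\vartheta_L$. The better of the two proves the lemma.

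\medskip
\emph{The first weight.} Apply \eqref{eq:subst} between a minimum point of $f|_{[R,Y]}$ and $Y$. By \eqref{eq:z},
\begin{align*}
a_L\int_R^Y(1+1/c_\mu)\,du&\ge z+\sqrt{z^2-\mu^2}-m_Y-\sqrt{m_Y^2-\mu^2}\\
&\ge\int_{m_Y}^{2m_Y}\Big(\frac w{\sqrt{w^2-\mu^2}}-1\Big)dw .
\end{align*}
The last integral is non-increasing in $m_Y$, as one sees by substituting $w=m_Yx$ and expanding in the binomial series. Since $m_Y\le F$, inequality \eqref{eq:cost} holds for
\[
T(\mu):=\frac1{a_L}\int_F^{2F}\Big(\frac w{\sqrt{w^2-\mu^2}}-1\Big)dw .
\]
For this weight, $\Phi(\nu)=a_L^{-1}\int_F^{2F}(1-\sqrt{1-\nu^2/w^2})\,dw$, because this function is $O(\nu^2)$ and satisfies \eqref{eq:Phi}. Hence
\[
\Phi'_-(\nu)=\frac1{a_L}\Big(\arccos\frac\nu{2F}-\arccos\frac\nu F\Big).
\]
If $f(s)=m(s)$, then $f(s)\le F$, and \eqref{eq:arccos} gives
\[
\tau(s,R)+\Phi'_-(f(s))\ge\frac1{a_L}\arccos\frac{f(s)}{2F}\ge\frac\pi{3a_L}.
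\]

\emph{The second weight.} Let $Y(\mu)$ be the least $u\in[R,L]$ with $f(u)\ge\frac2{\sqrt3}\mu$. Put
\[
T_0(\mu):=\int_R^{Y(\mu)}(1+1/c_\mu)\,du,\qquad T:=\min\{T_0,2F\}.
\]
Here $1/c_\mu:=\infty$ where $f\le\mu$, and $T_0(\mu):=\infty$ if $Y(\mu)$ does not exist. Then $T$ is non-decreasing and vanishes for $\mu\le\frac{\sqrt3}2F$. It satisfies \eqref{eq:cost} by the second inequality in \eqref{eq:z}. It is left continuous by monotone convergence, since $Y(\mu)$ is left continuous.

Let $\nu=f(s)=m(s)$. By \eqref{eq:Phi}, $\Phi'_-(\nu)\ge T(\nu)/\nu$. If $T(\nu)=2F$, this is at least $2>\vartheta_L$. Otherwise $T_0(\nu)$ is finite, so $f\ge\nu$ on $[s,Y(\nu)]$. Since $(1+1/c_\nu)/\nu\ge\nu/(f^2c_\nu)$, we get
\[
\tau(s,R)+\Phi'_-(\nu)\ge\tau(s,Y(\nu))\ge\vartheta_L.\qedhere
\]
\end{proof}

\section{A Toponogov Type Comparison Theorem for Walls}\label{sec:TCT}

In this section $0<L\le\infty$, and the radial curvature bound is assumed only inside $B_L$. For a geodesic $\sigma:[0,\ell]\to M$, we write $\rho:=r\circ\sigma$.

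\subsection{A Clairaut Inequality}

Let $\sigma$ lie in $B_L\setminus\{p\}$. The function $\rho$ is semiconcave, so it has one-sided derivatives. The function $\rho'_-$ is left continuous, and its right limit is $\rho'_+$. Take any minimal geodesic from $p$ to $\sigma(s)$, and let $\alpha$ be the angle between its terminal velocity and $\sigma'(s)$. Apply the second variation formula to a field whose normal part is $f$ times a parallel field. This gives the usual Hessian comparison
\[
\rho(s+h)\le\rho(s)+h\cos\alpha+\frac{h^2}2\,\frac{f'}f(\rho(s))\sin^2\alpha+o(h^2).
\]
Hence $\rho'_+\le\cos\alpha\le\rho'_-$, and, as measures,
\begin{equation}\label{eq:hess}
\rho''\le\frac{f'}f(\rho)\,(1-\rho'^2).
\end{equation}

\begin{lemma}\label{lem:clairaut}
Suppose that $f(\rho(0))\ge\mu>0$ and $\rho'_+(0)\le c_\mu(\rho(0))$.
\begin{enumerate}[{\rm(1)}]
\item If $f\circ\rho\ge\mu$ on $[0,\ell]$, then $\rho'_-\le c_\mu(\rho)$ on $(0,\ell]$.
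\item If $\rho\ge\rho(0)$ on $[0,\ell]$, then $f\circ\rho\ge\mu$ on $[0,\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N:=f(\rho)^2(1-(\rho'_-)^2)$. By the chain rule for functions of bounded variation,
\[
N'=f(\rho)^2\,(\rho'_-+\rho'_+)\Big(\frac{f'}f(\rho)(1-\rho'^2)-\rho''\Big).
\]
So by \eqref{eq:hess}, $N$ is non-decreasing on any interval where $\rho'_->0$.

Suppose that $\rho'_-(s_1)>c_\mu(\rho(s_1))$. Let $(s_0,s_1]$ be the maximal interval of this form on which $\rho'_->0$. On it, $N\le N(s_1)<\mu^2$. Letting $s\downarrow s_0$, we get $\rho'_+(s_0)>c_\mu(\rho(s_0))\ge0$. By the hypothesis, $s_0>0$. But then $\rho'_-(s_0)\ge\rho'_+(s_0)>0$, and left continuity contradicts maximality.

(2) Suppose not. Let $Z$ be the set of values $b$ of $\rho$ with $f(b)=\min_{[\rho(0),b]}f<\mu$. The set $f(Z)$ contains an interval, so $Z$ has positive measure. For $b\in Z$, let $s_b$ be the first time at which $\rho=b$. Apply (1) on $[0,s_b]$, with $f(b)$ in place of $\mu$. It gives $\rho'_-(s_b)\le0$, hence $\rho'_-(s_b)=0$. But the Lipschitz function $\rho$ maps $\{\rho'_-=0\}$ to a null set, a contradiction.
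\end{proof}

\subsection{Hinge Comparison}

Let $K$ be a non-empty closed set with $p\notin K$. Put $R:=\min_Kr$, and assume that $3R<L$. Define the \emph{excess}
\[
e(x):=r(x)-2R+\min_{y\in K}\big(d(x,y)+r(y)\big).
\]
It is continuous and non-negative.

Let $x\notin K$ and $r(x)\le R$. A \emph{$K$-segment} from $x$ is a minimal geodesic $\sigma:[0,\ell]\to M$ from $x$ to a point $y\in K$ realizing this minimum, which meets $K$ only at $y$. One exists, because the first point of $K$ on a minimal geodesic to a minimizer is again a minimizer. Put $Y:=r(y)\ge R$. Comparison with a lowest point of $K$ gives $\rho\le\ell+Y\le3R<L$. The point $y$ remains a minimizer along $\sigma$, so
\begin{equation}\label{eq:along}
e(x)=\ell+Y+r(x)-2R,\qquad e(\sigma(s))=e(x)-s+\rho(s)-\rho(0).
\end{equation}
A weight $T$ is \emph{adapted to $K$} if \eqref{eq:cost} holds for every $K$-segment and every $\mu$ such that $f\ge\mu$ on $[R,Y]$ and $\rho'_-(\ell)\le c_\mu(Y)$. The weight $T=0$ is always adapted.

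The next proof is a differential inequality along one side of a hinge, in the spirit of the Alexandrov convexity argument in \cite{KT} and the slope fields of \cite{HI}. We use the function $E$ in place of a distance function of the model, and for this reason the cut loci of the model do not appear.

\begin{proposition}\label{prop:hinge}
Let $T$ be adapted to $K$, and let $0<t_1\le R$. Let $\gamma:[0,t_1]\to M\setminus K$ be a minimal geodesic from $p$. Suppose that it makes an angle $\alpha_0<\Theta(T,t_1)$ with a minimal geodesic from $p$ to a lowest point of $K$. Then $\gamma(t_1)$ is not critical, and $e(\gamma(t_1))\le t_1$.
\end{proposition}

\begin{proof}
Choose $\alpha$ with $\alpha_0<\alpha<\Theta(T,t_1)$, and take $E$ and $\nu$ from Lemma \ref{lem:E}.

\medskip
\emph{Claim. If $x\notin K$, $0<t:=r(x)\le t_1$ and $e(x)<E(t)$, then every $K$-segment from $x$ satisfies $\rho'_+(0)\ge c_{\nu(t)}(t)>0$.}
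\medskip

First suppose that $\rho\ge t$ on $[0,\ell]$. If the claim fails, there is $\mu\in(\nu(t),f(t))$ with $\rho'_+(0)\le c_\mu(t)$. By Lemma \ref{lem:clairaut}, $f\ge\mu$ on $[t,Y]$ and $\rho'_-\le c_\mu(\rho)$. Thus $\mu\le m(t)$ and $\ell\ge\int_t^Ydu/c_\mu$. By \eqref{eq:along}, the adaptedness of $T$ and Lemma \ref{lem:E}(4),
\[
e(x)\ge\int_t^R(1/c_\mu-1)\,du+\int_R^Y(1+1/c_\mu)\,du\ge E(t).
\]
This is a contradiction.

It remains to exclude the case $t_0:=\min\rho<t$. The minimum is then attained at some $s_0\in(0,\ell)$, and $s_0\ge t-t_0$. By \eqref{eq:along},
\[
0\le e(\sigma(s_0))<E(t)-2(t-t_0).
\]
Lemma \ref{lem:E}(2) shows first that $t_0>0$, and then that $e(\sigma(s_0))<E(t_0)$. The rest of $\sigma$ is a $K$-segment from $\sigma(s_0)$ to which the first case applies. Hence $\rho'_+(s_0)>0$. But $\rho'_+(s_0)\le\rho'_-(s_0)\le0$. This proves the claim.

\medskip
By the first variation formula, $e(\gamma(t))\le t(1-\cos\alpha_0)+o(t)$ as $t\to0$. So $E-e\circ\gamma$ is positive near $0$, by Lemma \ref{lem:E}(1). Suppose that it is positive at some $t<t_1$, and let $\sigma$ be a $K$-segment from $\gamma(t)$. By the first variation formula and the claim, the upper right Dini derivative of $e\circ\gamma$ at $t$ is at most
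\[
1-\langle\gamma'(t),\sigma'(0)\rangle\le1-\rho'_+(0)\le1-c_{\nu(t)}(t).
\]
By Lemma \ref{lem:E}(3), the continuous function $E-e\circ\gamma$ is therefore non-decreasing as long as it is positive. Hence $e(\gamma(t_1))<E(t_1)\le t_1$. By the claim, $r$ has a positive directional derivative at $\gamma(t_1)$, so this point is not critical.
\end{proof}

\begin{corollary}\label{cor:point}
If $L=\infty$, then statement {\rm(A)} of Section \ref{sec:main} holds.
\end{corollary}

\begin{proof}
Take $R_0$ from Lemma \ref{lem:far}, and let $K=\{\eta(R)\}$ and $T=0$. Then $\Theta(0,t_1)\ge\Lambda$, and $e(\gamma(t_1))=d(\gamma(t_1),\eta(R))+t_1-R$. Apply Proposition \ref{prop:hinge}.
\end{proof}

\subsection{Wall Lemma and Comparison Theorem}

Now let $K$ be a wall in $B_L$, let $R:=\min_Kr$, and let $y\in K\cap B_L$. By (W1), a minimal geodesic from a point of $B_L$ to $p$ can meet $K$ only at its initial point. So each minimal geodesic from $y$ to $p$ leaves $y$ through one side.

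Every side occurs in this way. To see this, take points $x_i\to y$ in the given side, and minimal geodesics from $x_i$ to $p$. They avoid $K$, so they remain in that side for a definite time. A limit geodesic starts at $y$ and avoids $K$ afterwards. As the sides are open, it leaves through the same side.

A \emph{pair} at $y$ consists of two minimal geodesics $\gamma_1,\gamma_2$ from $y$ to $p$ which leave through different sides. By (W2), pairs exist. We denote the angle between $\gamma_1'(0)$ and $\gamma_2'(0)$ by $2\beta$.

\begin{lemma}[Wall Lemma]\label{lem:wall}
Every pair at a point $y\in K\cap B_L$ satisfies
\begin{equation}\label{eq:wall}
f(r(y))\sin\beta\ge\min_{[R,\,r(y)]}f .
\end{equation}
In particular, a lowest point of $K$ is critical, and $K$ has exactly two sides there.
\end{lemma}

\begin{proof}
If \eqref{eq:wall} fails, we shall descend along $K$ indefinitely. The minimization below follows the pattern of Ekeland's variational principle \cite{Ek}.

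Suppose that a pair at $y_0$ satisfies $f(t_0)\sin\beta<\mu<\min_{[R,t_0]}f$, where $t_0=r(y_0)$. Choose $\delta>0$ such that $I:=[R-\delta,t_0+\delta]\subset(0,L)$ and $f>\mu$ on $I$. On $I$, put
\[
\psi(t):=\int_R^t\frac{du}{c_\mu(u)} .
\]
Then $\psi'>1$. Call a point $y\in K$ with $r(y)\le t_0$ \emph{steep} if some pair at $y$ has $\cos\beta>c_\mu(r(y))$. The point $y_0$ is steep.

\medskip
(a) \emph{If $y$ is steep, there are points $y'\in K$ arbitrarily near $y$ with}
\[
\psi(r(y'))+d(y,y')<\psi(r(y)).
\]
Let $\gamma_1,\gamma_2$ be a pair as in the definition, and let $\xi$ be the unit vector bisecting their angle. Fix $\eta\in(0,r(y))$ so small that the ball of radius $3\eta$ about $y$ lies in $V_y$. For small $s>0$, join $y_s:=\exp_y(s\xi)$ to $\gamma_1(\eta)$ and to $\gamma_2(\eta)$ by minimal geodesics. Their lengths are at most $\eta-s\cos\beta+o(s)$. Together they connect two different sides within $V_y$. So one of them contains a point $y'\in K$, say at distance $\ve$ from $y_s$. Then
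\[
r(y')\le r(y)-s\cos\beta-\ve+o(s),\qquad d(y,y')\le s+\ve .
\]
As $s\to0$, the two geodesics converge to $\gamma_i|_{[0,\eta]}$, which meet $K$ only at $y$. Hence $y'\to y$. Since $\psi'(r(y))\cos\beta>1$ and $\psi'(r(y))>1$, we get $\psi(r(y))-\psi(r(y'))>s+\ve$ for small $s$. This proves (a).

\medskip
(b) \emph{Let $y,z\in K$, with $r(z)\le t_0$ and $d(y,z)\le\delta$. If $\psi(r(y))+d(y,z)<\psi(r(z))$, then $y$ is steep.}

We have $R\le r(y)<r(z)$. Let $\sigma$ be a minimal geodesic from $y$ to $z$. Then $\rho$ takes its values in $I$. For any pair at $y$,
\[
\rho'_+(0)\le-\tfrac12\langle\gamma_1'(0)+\gamma_2'(0),\sigma'(0)\rangle\le\cos\beta .
\]
If $y$ were not steep, Lemma \ref{lem:clairaut}(1) would give $(\psi\circ\rho)'\le1$ almost everywhere. Hence $\psi(r(z))\le\psi(r(y))+d(y,z)$, contrary to the assumption. This proves (b).

\medskip
Let $z$ be steep. Minimize $y\mapsto\psi(r(y))+d(y,z)$ over the compact set $\{y\in K\mid d(y,z)\le\delta\}$. By (a), the minimum is less than $\psi(r(z))$. By (b), a minimum point $y$ is steep. By (a) applied at $y$ and the triangle inequality, we cannot have $d(y,z)<\delta$. Thus $y$ is a steep point with $\psi(r(y))<\psi(r(z))-\delta$. Starting from $y_0$, we can repeat this indefinitely. That is impossible, since $\psi(r)\ge0$ at steep points. This proves \eqref{eq:wall}.

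At a lowest point, \eqref{eq:wall} says that the two geodesics of every pair have opposite directions. So the point is critical. There cannot be three sides, because three unit vectors cannot be pairwise opposite.
\end{proof}

\begin{theorem}[Comparison Theorem for Walls]\label{thm:TCT}
Let $q$ be a lowest point of a wall $K$ in $B_L$, with $3r(q)<L$. Let $q'\notin K$ be a critical point with $r(q')\le r(q)$. Then any minimal geodesics from $p$ to $q$ and to $q'$ make an angle of at least $\Lambda_L$.
\end{theorem}

\begin{proof}
We show that the weight $T$ of Lemma \ref{lem:weight} is adapted to $K$. Let $\sigma:[0,\ell]\to M$ be a $K$-segment from $x$ to $y$, and let $Y=r(y)$. It arrives at $y$ through one side. Choose a pair at $y$ such that $\gamma_1$ leaves through this side.

We claim that $\gamma_2'(0)=\sigma'(\ell)$. Otherwise, for small $\eta>0$, a minimal geodesic from $\sigma(\ell-\eta)$ to $\gamma_2(\eta)$ has length less than $2\eta$. It lies in $V_y$ and joins different sides, so it contains a point $y'\in K$. Then $d(x,y')+r(y')<\ell+Y$, contrary to the choice of $y$.

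By this claim and the Wall Lemma,
\[
\rho'_-(\ell)\ge-\langle\gamma_1'(0),\sigma'(\ell)\rangle=-\cos2\beta=2\sin^2\beta-1\ge\frac{2m_Y^2}{f(Y)^2}-1 .
\]
So if $f\ge\mu$ on $[R,Y]$ and $\rho'_-(\ell)\le c_\mu(Y)$, then \eqref{eq:refl} holds, and hence so does \eqref{eq:cost}. Thus $T$ is adapted.

A minimal geodesic from $p$ to $q'$ avoids $K$, by (W1) and the assumption $q'\notin K$. Its endpoint is critical. By Proposition \ref{prop:hinge}, the angle in question is at least $\Theta(T,r(q'))\ge\Theta(T,R)\ge\Lambda_L$.
\end{proof}

\section{Applications and Sharpness of Main Theorem}\label{sec:app}

\subsection{Three-Manifolds and Fundamental Groups}

\begin{corollary}\label{cor:three}
In Main Theorem, let $n=3$ and $N:=A(3,\Lambda)$. Then $M$ is the interior of a compact $3$-manifold $X$ of Heegaard genus at most $N$, and $X$ has a handle decomposition with at most $3N$ handles in all. For non-negative radial curvature, one can take $N=12$.
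\end{corollary}

\begin{proof}
Arrange the handles in order of index, and let $h_i$ be the number of $i$-handles. The $0$-handle and the one-handles form a handlebody of genus $h_1\le N$. Its boundary is a Heegaard surface.

Since $X$ is connected, we can cancel $3$-handles against $2$-handles until $h_3=1$ if $X$ is closed, and $h_3=0$ otherwise. In the first case $h_2=h_1$, and the total is at most $2N+2\le3N$. In the second case $\partial X$ has at most $N$ components, so
\[
1-h_1+h_2=\chi(X)=\tfrac12\chi(\partial X)\le N .
\]
The total is then at most $2h_1+N\le3N$. Finally, $G=0$ gives $\Lambda=\pi/3$, and $A(3,\pi/3)=12$ is the kissing number of $\R^3$.
\end{proof}

The next corollary is a quantitative form of the partial answer to Milnor's conjecture in \cite[Theorem 5.3]{KT}.

\begin{corollary}
Suppose that the radial curvature of $M$ at $p$ is at least $-\kappa(t)$, where $\kappa\ge0$ is continuous and $b:=\int_0^\infty t\kappa(t)\,dt<\infty$. Then the number of one-handles in Main Theorem, and hence the least number of generators of $\pi_1(M)$, is at most $2n(1+2e^b)^{n-1}$.
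\end{corollary}

\begin{proof}
We estimate $f'$ as in \cite{KT}. The function $f$ is convex, so $f\le tf'$ and $f''=\kappa f\le t\kappa f'$. Hence $a\le e^b$.
\end{proof}

The power of $a$ in Main Theorem cannot be lowered, even for open manifolds and non-positively curved models with finite total curvature.

\begin{example}\label{ex:order}
Fix $n\ge2$. Below, $c$, $C$ and $C'$ are positive constants depending only on $n$. Fix a rotationally symmetric metric of non-negative curvature on $\R^n$ which is cylindrical outside the unit ball about the origin $p$. Multiply its lengths by a large number $\lambda$. On the sphere $r=2\lambda$, choose $k\ge c\lambda^{n-1}$ points at mutual distances at least $10$.

Fix also a complete metric on
\[
Q:=(\Sph^{n-1}\times\R)\,\#\,(\Sph^1\times\Sph^{n-1})
\]
with one end isometric to the complement of the Euclidean unit ball, and the other end a round half-cylinder. The balls of radius $3$ about the $k$ points become $C^2$-close to Euclidean as $\lambda\to\infty$. So we can replace each ball of radius $2$ by the corresponding part of $Q$, interpolating the metrics between radii $2$ and $3$.

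The resulting open manifold $M$ has $k+1$ ends and first Betti number at least $k$. Its sectional curvature is at least $-C$ everywhere, and is non-negative where $|r-2\lambda|\ge C$. Choose a smooth $G$ with $-C\le G\le0$, equal to $-C$ for $|t-2\lambda|\le C$ and to $0$ for $|t-2\lambda|\ge C+1$. This model has finite total curvature, and $a\le C'\lambda$. Hence the number of ends, and the number of one-handles in any decomposition, are at least $c\,(a/C')^{n-1}$.
\end{example}

\subsection{Proof of Converse Theorem}

The examples below are closed. This cannot be avoided in general: if $\int_1^\infty f^{-2}=\infty$, the only open $n$-manifold satisfying the curvature bound is the $n$-dimensional model \cite{ST}.

\begin{theorem}\label{thm:conv}
For a non-compact model surface of revolution $\wt M$, the following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $\vartheta>0$.
\item For each $n$ there is $N$ such that every complete $n$-manifold with radial curvature bounded from below by that of $\wt M$ is the interior of a compact manifold having a handle decomposition with at most $N$ one-handles.
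\item Some closed orientable surface of genus at least two has no metric with radial curvature bounded from below by that of $\wt M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Main Theorem gives (1)$\Rightarrow$(2). A closed orientable surface of genus $g$ needs $2g$ one-handles, so (2)$\Rightarrow$(3). Now assume that $\vartheta=0$. Fix $g\ge2$ and put $k:=12g-6$. We construct a metric of the required kind on the surface of genus $g$.

Choose $s<b$ with $\tau(s,b)<\pi/k$ and $f(b)\ge\frac2{\sqrt3}f(s)$. A double zero of $f-f(s)$ would make \eqref{eq:tau} diverge. Hence $f'(s)>0$, and $f>f(s)$ on $(s,b]$. Under these two conditions, $\tau(s,b)$ depends continuously on $s$ and on $f$ in the $C^1$ topology. After decreasing $s$ slightly, we may therefore assume that $f(b)>\frac2{\sqrt3}f(s)$.

Choose a smooth function $G_1>G$ on $[0,b]$, constant near $0$. Take it so close to $G$ that its warping function $f_1$ is positive on $(0,b]$ and retains all these strict inequalities. Then decrease $b$ until $f_1(b)=\frac2{\sqrt3}f_1(s)$. The corresponding angle $\tau_1(s,b)$ is still less than $\pi/k$.

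In the metric $dt^2+f_1^2d\theta^2$, form a $C^1$ curve from three arcs:
\begin{itemize}
\item a geodesic descending from $t=b$ until it is tangent to $t=s$;
\item an arc of the parallel $t=s$ of angle $2\pi/k-2\tau_1(s,b)$;
\item a geodesic ascending from there to $t=b$.
\end{itemize}
Then $k$ rotated copies of this curve bound a polygon which is star-shaped about the origin $p$. Its sides are convex, since $f_1'(s)>0$. By the Clairaut relation, its interior angles equal $2\pi/3$.

Cutting the standard $4g$-gon by diagonals gives a triangulation of the surface of genus $g$ with one vertex and $6g-3$ edges. The dual cell structure consists of a single $k$-gon, with three corners at each vertex. Glue our polygon in this pattern, and call the result $S$. The gluing isometries preserve $t$, so $t$ is the distance from $p$ in $S$. The total angle at each vertex is $2\pi$.

It remains to smooth $S$. It is a surface of bounded integral curvature. Its curvature measure $\omega$ is the sum of $G_1(t)\,dA$ and a non-negative measure with bounded density along the glued parallels. By the gluing and uniformization theorems for such surfaces \cite{Re}, its metric is $e^{2u}g_0$, where $g_0$ is smooth with curvature $-1$ and
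\[
(-\Delta_0u-1)\,dA_0=\omega .
\]
The surface $S$ is locally bi-Lipschitz to the plane, so its isothermal charts are quasiconformal and hence bi-H\"older. Therefore $|\omega|$ gives mass $O(\delta^\alpha)$ to $g_0$-discs of radius $\delta$, for some $\alpha>0$. It follows that the potential $u$ is continuous.

Let $P_\ve$ be the heat semigroup of $g_0$, and put $u_\ve:=P_\ve u$. Then $u_\ve\to u$ uniformly. The curvature $K_\ve$ of the smooth metric $e^{2u_\ve}g_0$ satisfies
\[
K_\ve\,e^{2u_\ve}=-\Delta_0u_\ve-1\ge P_\ve\big(G_1(t)e^{2u}\big).
\]
The right side converges uniformly to $G_1(t)e^{2u}$, and the distance functions $d_\ve(p,\,\cdot\,)$ converge uniformly to $t$. Since $G_1>G$ on $[0,b]$, we get $K_\ve\ge G(d_\ve(p,\,\cdot\,))$ on all of $S$ for small $\ve$. As $g\ge2$ was arbitrary, (3) fails.
\end{proof}

\end{document}
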